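\documentclass[10pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Tw}{\mathsf{T}_w}
\newcommand{\Nat}{\mathsf{N}}
\newcommand{\It}{\mathsf{It}}
\newcommand{\iter}{\mathsf{iter}}
\newcommand{\Pump}{\mathsf{Pump}}
\newcommand{\tick}{\mathsf{tick}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\uni}{\mathsf{uni}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\nf}{\mathsf{nf}}
\newcommand{\tm}{\mathsf{time}}
\newcommand{\sz}{\mathsf{size}}
\newcommand{\llet}[2]{\mathsf{let}\ #1\ \mathsf{in}\ #2}
\newcommand{\nar}[1]{\lceil #1\rceil}
\newcommand{\AP}{\mathcal{P}}
\newcommand{\AH}{\mathcal{H}}
\newcommand{\AL}{\mathcal{L}}
\newcommand{\la}{\lambda}
\newcommand{\es}{\emptyset}
\newcommand{\QED}{\hspace*{\fill}$\Box$}
\newenvironment{proof}{\par\noindent\textit{Proof.}\ }{\QED\par\medskip}

\newtheorem{problem}{Problem}
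\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\title{Exact verification of polynomial time for\\
system T terms with weak iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Light logics and ramified recursion certify polynomial time by stratifying
programs, and they refuse nested iterations that may be harmless. We determine
which iterations are harmless in G\"odel's system T under the semantics of
Ben-Amram, Jones and Kristiansen: there is no successor, branching may be
nondeterministic, and a loop may stop early. Iteration is allowed at all finite
types and on computed bounds, with no linearity or tiering condition. We prove
that the worst-case running time of such a program is either polynomial or at
least exponential, and that one can decide which. The same holds for the size of
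the result. This was known for first-order programs. The proof shows that every
program of subexponential growth is stratified in a semantic sense, and it
computes the depth of this stratification.
\end{abstract}

\section{Introduction}

Implicit computational complexity describes complexity classes by restricting the
way programs are written. For polynomial time the usual restriction is a
stratification: data are sorted into levels, and the result of an iteration may
not drive another iteration of the same level. Safe recursion \cite{BC92}, its
higher-type versions \cite{BNS00,Hof00} and light logics all follow this pattern.

\textbf{Verification.} Atassi, Baillot and Terui \cite{ABT06} turned one such
system into a verification tool. They decide in polynomial time whether a system F
term has a type in Dual Light Affine Logic (DLAL), which guarantees a polynomial
bound. They also point to the main problem left open: the discipline refuses
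certain nested iterations whether or not they do any harm. Ideally a verifier
would
\begin{enumerate}
\item take higher-order programs as they are, however their iterations are nested;
\item always answer, and certify only polynomial programs;
\item refuse a program only if it really has long runs.
\end{enumerate}
With the standard semantics this is impossible, for system F and already for its
fragment T, because the property is undecidable.

\textbf{Weak iteration.} Ben-Amram, Jones and Kristiansen \cite{BJK08} found a way
to keep point 3. One decides beforehand which information the verifier ignores,
and builds this into the semantics. Conditionals become nondeterministic choices,
a loop may stop before reaching its bound, and the only arithmetic operations are
sum and product. For first-order imperative programs of this kind, polynomial
bounds are decidable. The main difficulty is that loop bounds are computed values.

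We meet all three requirements for the whole of system T under this semantics
(Theorem~\ref{t-main}). A loop may iterate a functional of any type, which may
duplicate its arguments, capture variables and run further loops on numbers
produced by earlier rounds. Every program is either polynomial or at least
exponential, and we decide which. In addition, stratification turns out to be
necessary. We attach to each program a semantic \emph{depth}, which measures how
long the results of loops keep feeding the bounds of other loops. A program is
polynomial exactly when its depth is finite and each of its levels is polynomial
on its own (Theorem~\ref{t-char}).

The obstacle at higher types is that a loop need not return the large number it
builds. It can pass this number to a continuation, inside which the next loop
starts. So one cannot examine loops one at a time. We express the dependence of a
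number on a loop by a limit operator, and show that this operator survives a
transformation which lowers the order of types. After finitely many such steps
only a question on context-free grammars remains.

Our procedure is not a replacement for \cite{ABT06}. It concerns call-by-value
evaluation, it does not cover arbitrary polymorphism, and its cost is necessarily
non-elementary. It does not give the exact degree of the polynomial.

\textbf{Related work.} The theorem of \cite{BJK08} was extended to the constant $0$
in \cite{Ben10}, to flowcharts in \cite{BP16}, and to tight bounds in \cite{BH20}.
With loops that must run to completion the problem is undecidable \cite{BK12}. All
these works are first-order. Avery, Kristiansen and Moyen \cite{AKM10} give a sound
certification method for higher-order programs; we know of no published complete
one. Polynomial growth is also decidable for several classes of tree transducers,
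which iterate on their input only; see \cite{AU71,GLN26}.

We borrow several techniques. Lowering the order by moving base-type arguments out
of functions is due to Asada and Kobayashi \cite{AK16} and to Clemente, Parys,
Salvati and Walukiewicz \cite{CPSW16}. Guessing finite information about such
arguments appears in \cite{Par20}, and following a single path at a logarithmic
loss in \cite{HKO16,CPSW16}. Parys \cite{Par16} summarizes a $\la$-term by a tuple
of numbers. These methods detect unboundedness, whereas we need polynomial
precision and computed bounds. Our pairs of tokens are a higher-order form of the
binary dependences of \cite{BJK08,Ben10}. Lemma~\ref{l-mark} is an instance of
reflection \cite{BCOS10,SW15}.

\medskip
\textbf{Notations.} Simple types are built over one base type $o$. The order of
$o$ is $0$, and that of $A\to B$ is $\max(\mathrm{ord}\,A+1,\mathrm{ord}\,B)$.
Tuples of terms of one type are definable:
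$\langle M_1,\dots,M_p\rangle=\la s\vec z.\,s(M_1\vec z)\cdots(M_p\vec z)$, and
components, written with subscripts, are obtained by applying a tuple to a
projection. A function is \emph{polynomial} if it is bounded by a polynomial. It is
\emph{exponential} if it is at least $2^{\varepsilon n}$ for some $\varepsilon>0$
and all large $n$.

\section{From system T to size terms}

The language $\Tw$ has types $T,U::=\Nat\mid T\times U\mid T\to U$ and terms
\[
\begin{array}{rcl}
M&::=&x\mid\la x.M\mid MM\mid(M,M)\mid\pi_iM\mid 0\mid M+M\mid M\cdot M\\
&&\mid\ \mathsf{ifz}(M,M,M)\mid M\oplus M\mid\iter(M,M,M).
\end{array}
\]
Typing is as usual. The arguments of $\iter$ have types $\Nat$, $T\to T$ and $T$,
for an arbitrary $T$. Evaluation is call-by-value and left to right. It does not go
under $\la$, under $\oplus$, or into the branches of the zero test $\mathsf{ifz}$.
Two rules are nondeterministic:
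\[
M_1\oplus M_2\longrightarrow M_i\quad(i=1,2),\qquad
\iter(k,V,W)\longrightarrow\underbrace{V(\cdots(V}_{i}W))\quad(i\le k).
\]
Positive numerals arise only from inputs and arithmetic. A \emph{program} is a term
$M$ of type $\Nat$ whose free variables, the inputs, have type $\Nat$. Let
$\tm_M(n)$ and $\sz_M(n)$ be the largest number of steps and the largest result,
over all runs on inputs at most $n$.

\begin{problem}[polynomial bound]\label{p-one}
Given a program $M$, determine whether $\tm_M$ is polynomial, and whether $\sz_M$
is.
\end{problem}

The languages of \cite{BJK08,Ben10} embed into the fragment where $\iter$ is used
only on tuples of numbers. For an example, take
\[
\iter(n,\ \la x.\,\iter(x,F,n),\ n).
\]
Each round uses the previous result as a bound, which stratification forbids. The
program is polynomial for $F=\la y.\,n\cdot n$ and exponential for $F=\la y.\,y+n$.

A solution to Problem~\ref{p-one} also verifies ordinary system T programs on
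words. Replace each word by a bound on its length: constructors add an extra input
$u\ge1$, the tail becomes the identity, and case distinctions become $\oplus$. Every
run of the original program is matched by a run of its image. Each Ptime function
has a program whose image is polynomial, namely a Turing machine step iterated by
nested loops over the input. To charge for the length of a datum $x$, insert
$\iter(x,\la y.y,0)$.

We now pass to a simpler calculus. \emph{Size terms} are the simply typed
$\la$-terms built with constants $\bot,1:o$, binary operators $+,\vee$ at type $o$,
and iterators $\It_A:o\to(A\to A)\to A\to A$. A closed size term of type $o$ denotes
a well-founded tree
\[
c::=\bot\mid1\mid c+c\mid c\vee c\mid\It(c;c_0,c_1,\dots).
\]
This tree is its value in the full type hierarchy over such trees, where
$\It\,x\,f\,a\,\vec z=\It(x;(f^ia\vec z)_{i\in\NN})$. We call $x$ the \emph{bound} of
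the node. Trees are evaluated in $\NN\cup\{\bot\}$, with $\vee$ as maximum and with
$\bot$ least and absorbing for $+$. We use two evaluations, which differ only on
iterators:
\[
\val_n(\It(x;(c_i)))=\bigvee_{i<n\cdot\val_n(x)}\val_n(c_i),\qquad
\uni_m(\It(x;(c_i)))=\bigvee_{i<m}\uni_m(c_i).
\]
The second is \emph{uniform}: it ignores the computed bounds. A tree, or a closed
term denoting it, is \emph{proper} if $\bot$ occurs neither below a $+$ nor inside a
bound. Bounds then have value at least $1$, so $\uni_m\le\val_n$ whenever
$1\le m\le n$.

\begin{lem}\label{l-cps}
From a program $M$ one can compute proper size terms $P,P'$ such that, for $n\ge1$,
$\val_n(P)=1+\tm_M(n)$ and $n\cdot\val_n(P')=\max(n,\sz_M(n))$.
\end{lem}

The proof, a continuation-passing translation, is in the Appendix. It leaves us
with:

\begin{problem}[size terms]\label{p-two}
Given a proper size term $P$, determine whether $\val_n(P)$ is polynomial in $n$.
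\end{problem}

\section{Lowering the order}

\subsection{Systems}

We shall need two counters. Let $\DD$ be the set of downward closed subsets of
$\NN^2$. The first coordinate counts \emph{ticks} and the second is the
\emph{weight}. In $\DD$ we take $\bot=\es$, $a\vee b=a\cup b$ and
$a+b=\{u+v:u\in a,\ v\in b\}$. The set generated by a vector $u$ is
$\mathord{\downarrow}u$. We identify a number $w$ with $\mathord{\downarrow}(0,w)$
and write $\tick$ for $\mathord{\downarrow}(1,0)$.

A \emph{system} consists of finitely many typed \emph{nonterminals} $X$, a closed
\emph{rule} $G_X$ of the same type for each of them, and a closed \emph{main term}
of type $o$. These are simply typed $\la$-terms built with nonterminals, $+$,
$\vee$, $\bot$ and the constants $\mathord{\downarrow}u$ for $u\in\{0,1\}^2$. At
higher types, $\bot$, $\vee$ and the addition of a base term are understood
pointwise. The \emph{order} of a system is the largest order of a nonterminal.

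In the main term each occurrence of a nonterminal carries an \emph{index}, which is
a number or an index variable. We put $X[0]=\bot$ and $X[k+1]=G_X[k]$, where
$G_X[k]$ is $G_X$ with index $k$ on all nonterminals. Terms denote monotone
functionals over $\DD$, and their values increase with the indices. For example, the
nonterminal $X_A$ with rule $\la fa\vec z.\,a\vec z\vee X_Af(fa)\vec z$ satisfies
\[
X_A[k]\,f\,a=\bigvee_{i<k}f^ia .
\]
So replacing $\It_A$ by $\la x.X_A[m]$ computes $\uni_m$.

The main term may also use a binder $\Pump\,i.M$, with $M$ of type $o$. If $S_k$ is
the value of $M$ for $i=k$, its value is $\Pump(S_k)_k$, for which we have two
readings:
\[
\begin{array}{ll}
\mbox{\emph{weak}:}&\{(t,0):\forall w\ \exists k\ \ (t,w)\in S_k\},\\[2pt]
(K,m)\mbox{\emph{-strong}:}&\{(t,0):\forall k\ge m\ \ (t,\lfloor k/K\rfloor)\in S_k\}.
\end{array}
\]
Thus $\Pump$ keeps those numbers of ticks that are compatible with a growing weight.
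The weak reading is the default. It commutes with finite joins, by the pigeonhole
principle. A system without $\Pump$ is \emph{plain}. When we study a plain system for
its own sake we erase the ticks of its constants, so its value is a number or $\bot$.

Let $M$ have type $o$, no free index variable, and free variables of type $o$ only.
Its \emph{first-order form} $\nf(M)$ is obtained by head reduction, keeping base
arguments shared:
\begin{itemize}
\item $(\la F.M)N\vec Q$ is replaced by $M[N/F]\vec Q$ if $F$ is not of type $o$;
\item $X[k+1]\vec Q$ is replaced by $G_X[k]\vec Q$, and $X[0]\vec Q$ by $\bot$;
\item $(\la x^o.M)N\vec Q$ gives $\llet{x=\nf(N)}{\nf(M\vec Q)}$;
\item $\Pump\,i.M$ gives $\Pump(\nf(M[k/i]))_k$, and $\nf$ commutes with $+$ and
$\vee$.
\end{itemize}
Tait's computability argument shows that this process is well-founded. The result has
the same value as $M$, and it is finite if $M$ is plain. We use $e$ for first-order
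forms.

\subsection{Automata on first-order forms}

Our automata move tokens down a first-order form. The finite set $Q$ of states
contains $\{0,1\}^2$, whose elements are called \emph{tests}. There are \emph{split
rules} $q\to(q_1,q_2)$, \emph{leaf rules} $q\leadsto q'$, and \emph{merge rules}
$S\mapsto S'$ between multisets of at most two non-test states. Each rule has a
constant \emph{gain} $g$, which is $0$ unless stated.

A token that reaches a free variable $x$ may stop there, or may leave through $x$. An
\emph{exit} is a pair $(x,q)$ with $q$ not a test. Let $\Theta$ assign a set of tests
to each free variable of $e$, and let $\Gamma$ be a finite multiset of exits. The
value $e^\Gamma_q\in\DD$ of the \emph{judgement} $(e,\Gamma,q)$, with $\Theta$ left
implicit, is the join of the following.
\begin{itemize}
\item For a constant $c$: $g$, if $\Gamma=\es$ and $q\leadsto z$ for a test $z\in c$.
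\item For a variable $x$: $g$, if $\Gamma=\es$ and $q\leadsto z\in\Theta(x)$, or if
$\Gamma=[(x,q')]$ and $q\leadsto q'$.
\item For $e_1\vee e_2$: $(e_1)^\Gamma_q$ and $(e_2)^\Gamma_q$.
\item For $e_1+e_2$: $g+(e_1)^{\Gamma_1}_{q_1}+(e_2)^{\Gamma_2}_{q_2}$, where
$q\to(q_1,q_2)$ and $\Gamma=\Gamma_1+\Gamma_2$.
\item For $\llet{x=e'}{e}$:
\[
e^{\Gamma_0+x:S}_q+\sum_{z\in\theta}(e')^\es_z+g+\sum_{j}(e')^{\Gamma_j}_{q_j},
\]
where $S\mapsto[q_1,\dots,q_l]$, $\Gamma=\Gamma_0+\dots+\Gamma_l$, and $\Theta(x)$ is
any set $\theta$ of tests. Here $x:S$ is the multiset of exits $(x,q')$ for
$q'\in S$.
\end{itemize}
A \emph{run} is a choice of one summand in each of these joins. We use three
automata.

\textbf{The path automaton $\AP$} has states $\{0,1,*\}^2$. At a sum, each coordinate
splits independently by $0\to(0,0)$, by $1\to(1,0)$, by $*\to(*,0)$, by $*\to(*,1)$
with gain $1$ in that coordinate, or by a mirror image of these. We have
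$q\leadsto q'$ when $q'$ comes from $q$ by changing zero or more stars to $1$. The
merge rules are $S\mapsto S$. An exit is \emph{heavy} if its second coordinate is
$*$. Only this automaton handles $\Pump$. If $q=(q_1,0)$ and $\Gamma$ has no heavy
exit, then
\[
(\Pump(e_k)_k)^\Gamma_q=\Pump\big((e_k)^\Gamma_{(q_1,*)}\big)_k ,
\]
and otherwise the value is $\bot$. We write $\bar q$ for $q$ with all stars changed to
$1$.

The other two automata are used on plain terms. They treat tests as $\AP$ does, and we
write $\mathbf0=(0,0)$ and $\mathbf1=(0,1)$. Each of their other states $q$ has the
rules $q\to(q,\mathbf0)$, $q\to(\mathbf0,q)$ and $q\leadsto q$. A multiset $S$ for which
no merge rule is listed has $S\mapsto S$. No exit is heavy.

\textbf{The automaton $\AH$} has states $s,p$ and the rules $s\to(p,p)$,
$s\leadsto\mathbf1$, and $[p,p]\mapsto[s]$ with gain $1$.

\textbf{The automaton $\AL_h$} has states $s_0,\dots,s_h,p_1,\dots,p_h$. Its rules are
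$s_j\to(p_j,p_j)$ and $[p_j,p_j]\mapsto[s_{j-1}]$ for $j\ge1$, together with
$s_0\to(s_0,s_0)$, and $s_0\leadsto\mathbf1$ with gain $1$.

\medskip
A judgement $(e,\Gamma,q)$ is \emph{narrow} if $|\Gamma|\le2$. For $\AL_h$ it is also
narrow if $e^{\Gamma'}_q=\bot$ for every multiset $\Gamma'$ of exits taken from $\Gamma$
in which some exit is repeated. We define $\nar{e}^\Gamma_q$ by the same clauses as
$e^\Gamma_q$, except that judgements which are not narrow get the value $\bot$.

\begin{lem}[Paths]\label{l-path}
For $\AP$ we have $\nar{e}^\Gamma_q=e^\Gamma_q$. Let $e$ be closed.
\begin{enumerate}
\item In either reading, $u\in e^\es_q$ implies $u+\bar q\in e$.
\item If $v\in e$ and $v\ge\bar q$, there is $u\in e^\es_q$ with $v_j\le2^{u_j}$ for each
starred coordinate $j$ of $q$.
\end{enumerate}
A test $z$ gives $e^\es_z=0$ if $z\in e$, and $\bot$ otherwise. This also holds for a
subterm of $e$, when $\Theta(x)$ is the set of tests in the value of $x$.
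\end{lem}

The next proposition says that a system of lower order can run these automata.

\begin{prop}[Lowering]\label{p-low}
Fix one of the automata. From a system of order $r$ with main term $M$ one can compute a
system of order at most $\max(0,r-1)$ with terms $M_q$, plain if $M$ is, such that
\[
\nar{\nf(M)}^\es_q\ \le\ M_q\ \le\ \nf(M)^\es_q
\]
for all values of the free indices. The second inequality holds in either reading. The
new nonterminals and rules do not depend on $M$.

The translation is compositional. It maps each closed term $N$ of type $A$ to a finite
family of closed terms, whose types depend only on $A$ and have order at most
$\max(0,\mathrm{ord}\,A-1)$. The translation of a term $C[N]$ is obtained by plugging this
family into terms computed from $C$.
\end{prop}

Both proofs are in the Appendix.

\subsection{Reaching order zero}

At order $0$, $\beta$-normalization leaves a main term built with $+$, $\vee$ and $\Pump$
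from constants and \emph{atoms} $Y[i]$. The rules become a context-free grammar. Call $Y$
\emph{empty} if $Y[k]=\bot$ for all $k$. The following facts are classical; the Appendix
recalls their proof.

\begin{lem}\label{l-cfg}
For a system of order $0$ one can compute $K\ge1$, and decide which case holds in each item
below, for each nonterminal $Y$.
\begin{enumerate}
\item Either $Y$ is empty or $Y[K]\ne\bot$.
\item Let $\es\ne J\subseteq\{1,2\}$. Either $\min_{j\in J}u_j$ has a computable bound over
all $k$ and $u\in Y[k]$, or for each $k\ge K$ it is at least $\lfloor k/K\rfloor$ for some
$u\in Y[k]$.
\item The weight of $Y[k]$ is polynomial or exponential in $k$.
\end{enumerate}
\end{lem}

\begin{lem}\label{l-unb}
Fix nonterminals and rules. One can compute $K$ with the following property. Let $M$ be a
closed plain term of type $o$ over them, with indices among $m$ and $k$. Whether $M$ is
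unbounded in $k$ is decidable and is the same for all $m\ge K$. If it is bounded, a bound is
computable from $m$. If it is unbounded, then $M\ge\lfloor k/K\rfloor$ for all $m,k\ge K$, and
$M$ stays unbounded when all occurrences of $k$ but a suitable one are changed to $m$.
\end{lem}

\begin{proof}
Let $r$ be at least the order of the nonterminals. Give each occurrence its own index
variable, and lower $r$ times with $\AP$ in state $(0,*)$. We get a term $M^\flat$ of order
$0$. By Lemma~\ref{l-path} and Proposition~\ref{p-low}, $M^\flat\le M$, and $M$ is bounded by
an $r$-fold exponential of $\max(M^\flat,0)$. Write $M^\flat$ as a join of sums of constants
and atoms. Discard the sums that contain $\bot$ or an empty nonterminal. Take $K$ from
Lemma~\ref{l-cfg}. Then $M$ is unbounded exactly when a remaining sum has an atom of unbounded
weight whose index stands for an occurrence of $k$. All the claims follow.
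\end{proof}

\begin{prop}\label{p-tick}
Given a system whose main term $M$ has one free index $m$, one can either establish that the
number of ticks in $M$ is bounded independently of $m$, or compute $K$ such that the
$(K,m)$-strong value of $M$ contains $(\lfloor m/K\rfloor,0)$ for all $m\ge K$.
\end{prop}

\begin{proof}
Lower with $\AP$ in state $(*,0)$ until the order is $0$. By Lemma~\ref{l-path}, either
conclusion for the lowered system implies the same conclusion for the original one. Weak $\Pump$
commutes with finite joins and strong $\Pump$ is monotone. So we may treat separately the
finitely many terms $E$ obtained by keeping one side of each $\vee$. Such an $E$ is a sum of
constants, atoms and terms $\Pump\,i.E'$, with $E'$ of the same form.

A \emph{witness} for $\Pump\,i.E'$ is a summand of $E'$ which is an atom $Y[i]$ of unbounded
weight. Consider the following criterion, which is decidable by Lemma~\ref{l-cfg}:
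\begin{quote}
$E$ contains no $\bot$ and no empty nonterminal. One can choose a witness for each $\Pump$, and
an atom with unboundedly many ticks, in such a way that if this atom is a chosen witness, its
ticks and its weight are simultaneously unbounded.
\end{quote}
Suppose it holds. Take $K$ from Lemma~\ref{l-cfg} and let all free indices be at least $m\ge K$.
By induction, every subterm of $E$ has a strong value other than $\bot$, and every subterm
containing the chosen atom contains $(\lfloor m/K\rfloor,0)$.

Conversely, we show two things by induction on $E$, for arbitrary values of its free indices. If
$E\ne\bot$, it has no $\bot$ and no empty nonterminal, and witnesses can be chosen. If moreover
$(t,0)\in E$ with $t$ above a bound depending only on $E$, the criterion holds. For a sum, one
summand contributes many ticks. For $\Pump\,i.E'$, take $w$ very large and $k$ such that
$(t,w)\in E'[k/i]$, and distribute $(t,w)$ among the summands of $E'$. Constants, inner $\Pump$
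terms and atoms with another index have weights bounded independently of $k$. So an atom $Y[i]$
receives a weight above the bounds of Lemma~\ref{l-cfg}, and we choose it as the witness. If $t$
is large, some summand receives many ticks. If it is this same atom, its two coordinates are
simultaneously unbounded. Otherwise we use the induction hypothesis for that summand.
\end{proof}

\section{Solving the uniform problem}

Paths lose an exponential, so they cannot separate polynomial from exponential growth. For this
we use the automata $\AH$ and $\AL_h$.

Let $e$ be a closed plain first-order form of value $V\ge1$, with distinct bound variables. Each
node $u$ of $e$ has a value $|u|$, a variable taking the value of its definition. Draw an edge
from a $+$ or $\vee$ node to each operand of positive value, from a $\mathsf{let}$ to its body,
and from a variable to its definition. Let $G$ be the part reachable from the root. It is acyclic,
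its values are positive and do not increase along edges, and only definitions can have several
predecessors.

A \emph{diamond} is a pair of paths in $G$ which leave a $+$ node through its two operands and end
where they first meet. Let $d(u)$ be the largest number of diamonds that can be traversed one after
the other on the way from the root to $u$. Let $H=\max_ud(u)$. The value at the start of a diamond
is at least twice the value at its end, so $2^H\le V$.

\begin{lem}[Diamonds]\label{l-dia}
For $\AH$ we have $\nar{e}^\es_s=e^\es_s=H$. For $\AL_h$ with $h\ge H$,
\[
\bigvee_je^\es_{s_j}\ \le\ V\ \le\ \Big(\bigvee_j\nar{e}^\es_{s_j}\Big)^{h+1}.
\]
If instead $V$ is $0$ or $\bot$, all these runs have value $\bot$.
\end{lem}

\begin{proof}
By Lemma~\ref{l-path} tests are exact, and we may take each $\theta$ to be the set of true tests. A
token in a non-test state can stop only at a leaf which passes $\mathbf1$, and each operand of $+$
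that it leaves aside must pass $\mathbf0$. So it travels along $G$, and no run succeeds if $V<1$.
Conversely every path of $G$ can be followed, because a path which has left the body of a
$\mathsf{let}$ never returns to it.

Two tokens $p$ cannot stop. They must leave through the same variable, and they merge at its
definition. So the runs of $\AH$ describe the sequences of diamonds, and they gain $1$ for each. At
most two tokens exist at a time, so all their judgements are narrow.

A run of $\AL_h$ from $s_j$ traverses $j$ diamonds and arrives at some node $u$ in state $s_0$. From
there it counts some positive leaves of one of the sums whose maximum is $|u|$. Hence
$e^\es_{s_j}\le V$.

Let $L=\bigvee_j\nar{e}^\es_{s_j}$. Let $v$ be the root or a definition in $G$, and put $j=d(v)$.
Explore $G$ from $v$ as follows. At $+$, follow all outgoing edges. At $\vee$, follow an operand of
largest value. Stop at constants and at variables whose definition $v'$ has $d(v')>j$, and follow the
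other edges. No node is reached twice, since this would give a diamond below $v$ ending at a node with
$d=j$. If the exploration stops at $\ell$ leaves, then
\[
|v|\le\ell\cdot\max\big(1,\ \max\{|v'|:v'\mbox{ a definition with }d(v')>j\}\big).
\]
It therefore suffices to show $\ell\le L$. Downward induction on $j$ then gives $|v|\le L^{h+1-j}$.

Consider the run from $s_j$ which traverses $j$ diamonds, goes on to $v$, and performs this
exploration. Its value is $\ell$. Let $(u,\Gamma,q)$ be one of its judgements with $|\Gamma|>2$. Then
$q=s_i$ for some $i$, and $d(u)\ge j-i$. All exits in $\Gamma$ have the form $(x,s_0)$, with the
definition $v'$ of $x$ in $G$ and $d(v')=j$. Suppose that a run from $(u,s_i)$ used only such exits and
repeated one. It would traverse $i$ diamonds, and then split at a $+$ node into two paths that both
reach $v'$. This gives $d(v')\ge j+1$, a contradiction. So the judgement is narrow, and $\ell\le L$.
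\end{proof}

\begin{prop}\label{p-uni}
Let $V(m,k)$ be the value of a plain system with two indices. Then $V(m,m)$ is polynomial or
exponential, and one can decide which. If it is polynomial and $\sup_kV(m,k)$ is finite for every $m$,
then $\sup_kV(m,k)$ is polynomial in $m$.
\end{prop}

\begin{proof}
We use induction on the order. At order $0$, write the main term as a join of sums, and discard the sums
containing $\bot$ or an empty nonterminal. If a remaining atom is exponential, so is $V(m,m)$. Otherwise
all remaining atoms are polynomial, and the finiteness hypothesis forces those with index $k$ to be
bounded.

At a positive order, lower with $\AH$ in state $s$, obtaining $H(m,k)$. Apply Lemma~\ref{l-unb} to
$H(k,k)$. If it is unbounded, it grows at least linearly, and $V\ge2^H$ is exponential. Otherwise we
compute a bound $h$, which by monotonicity bounds every $H(m,k)$. Lower with $\AL_h$, and let $L(m,k)$ be
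the join of the terms for $s_0,\dots,s_h$. By Proposition~\ref{p-low} and Lemma~\ref{l-dia},
\[
L\le V\le\max(L,1)^{h+1}.
\]
The induction hypothesis applies to $L$ and gives all the claims for $V$.
\end{proof}

\section{Characterizing polynomial growth}

\subsection{Productive loops and depth}

We return to computed bounds. Let $P$ be a proper size term. By head reduction, each iterator node of its
tree is denoted by a closed term $\It_A\,x\,f\,a\,\vec z$, whose iterators all occur in $P$. Call a node
$\It(x;(c_i))$ \emph{productive} if $\sup_i\uni_m(c_i)=\infty$ for some $m$. Lemma~\ref{l-unb}, applied to
$X_A[k]\,f\,a\,\vec z$, gives a constant $K_P$ such that every productive node satisfies
\begin{equation}\label{e-prod}
\bigvee_{i<k}\uni_{K_P}(c_i)\ \ge\ \lfloor k/K_P\rfloor\qquad(k\ge K_P).
\end{equation}

\begin{lem}[Marking]\label{l-mark}
One can compute a term $P^\bullet$, with marked and unmarked iterators, which denotes the tree of $P$ with
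exactly its productive nodes marked.
\end{lem}

See the Appendix for the proof. The \emph{derivative} of a tree collects the bounds of its productive loops:
\[
\partial\bot=\partial1=\bot,\qquad\partial(c+c')=\partial(c\vee c')=\partial c\vee\partial c',
\]
\[
\partial\,\It(x;(c_i))=
\begin{cases}
\It(x;(\partial c_i))\vee x&\mbox{if the node is productive,}\\
\It(x;(\partial c_i))&\mbox{otherwise.}
\end{cases}
\]
The derivative of a proper tree is proper. A size term $\partial P$ denoting it is computed from $P^\bullet$
by replacing $o$ with the type of pairs $\langle c,\partial c\rangle$. For instance, a marked iterator becomes
\[
\la xfa\vec z.\ \big\langle(\It\,x_1fa\vec z)_1,\ (\It\,x_1fa\vec z)_2\vee x_1\big\rangle .
\]

Call $P$ \emph{void} if $\uni_m(P)=\bot$ for all $m$. Then $\val_n(P)=\bot$ for all $n$. Voidness is decided
by evaluating in the finite monotone model that distinguishes only $\bot$ from the other values. The
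\emph{depth} of $P$ is the least $d$ such that $\partial^dP$ is void, or $\infty$ if there is none.

Let $P^\bullet(m,k)$ be the value of the plain system obtained by replacing marked iterators with
$\la x.X_A[m]$ and unmarked ones with $\la x.X_A[k]$. Note that $P^\bullet(m,m)=\uni_m(P)$.

\begin{lem}\label{l-der}
Let $P$ be proper.
\begin{enumerate}
\item $\val_n(\partial P)\le\val_n(P)$ for $n\ge K_P$.
\item $\val_n(P)\le\sup_kP^\bullet(m,k)$ whenever $m\ge n\cdot\max(1,\val_n(\partial P))$.
\item $\sup_kP^\bullet(m,k)$ is finite for every $m$.
\end{enumerate}
\end{lem}

\begin{proof}
Items 1 and 2 follow by induction on the tree. For item 1, apply (\ref{e-prod}) at a productive node with
$k=n\cdot\val_n(x)$. It shows that the node has value at least $\val_n(x)$. For item 2, a productive node met
during the evaluation has $\val_n(x)\le\val_n(\partial P)$, so it uses only children $c_i$ with $i<m$. The
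evaluation meets finitely many other nodes, and a large $k$ covers them all.

For item 3 we may assume that $m$ exceeds the constant of Lemma~\ref{l-unb} for the iterators of $P^\bullet$.
Call a closed term of type $o$ \emph{bad} if, for some unmarked iterator occurrence, giving index $k$ to it
and index $m$ to all the others yields a value unbounded in $k$. By Lemma~\ref{l-unb}, a term is bad as soon as
this holds for a set of unmarked occurrences. Suppose item 3 fails. Then $P^\bullet$ is bad.

A head $\beta$-reduct of a bad term is bad, by the preceding remark applied to the copies of the distinguished
occurrence. If a sum or a join is bad, so is one of its operands. If $\It\,x\,f\,a\,\vec z$ is bad and the
distinguished occurrence is not its head, then $f^ia\vec z$ is bad for some $i<m$. Head reduction terminates and
the tree is well-founded. So we reach a bad term whose head is the distinguished occurrence. It denotes an
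unmarked node with $\sup_i\uni_m(c_i)=\infty$, which contradicts Lemma~\ref{l-mark}.
\end{proof}

\subsection{Bounding the depth}

Derivatives can be computed one after the other, but their types keep growing, and this does not tell us whether
the process stops. We therefore capture all of them in a single system. Define $\ch_m(c)\in\DD$ by
$\ch_m(\bot)=\bot$, $\ch_m(1)=1$, and
\begin{eqnarray*}
\ch_m(c\vee c')&=&\ch_m(c)\vee\ch_m(c'),\\
\ch_m(c+c')&=&\ch_m(c)\vee\ch_m(c')\vee\uni_m(c+c'),\\
\ch_m(\It(x;(c_i)))&=&\bigvee_{i<m}\ch_m(c_i)\ \vee\
\Big(\Pump\big(\textstyle\bigvee_{i<k}\ch_m(c_i)\big)_k+\tick+\ch_m(x)\Big).
\end{eqnarray*}
A vector $(t,w)$ describes a chain of $t$ jumps from a loop to its bound, ending at a number of size $w$. A jump is
allowed when the loop can make the end of the preceding chain arbitrarily large. By induction,
$\ch_m(c)\ge\uni_m(c)$.

The function $m\mapsto\ch_m(P)$ is the value of a system computable from $P$. Indeed, replace $o$ by the type of
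pairs $\langle\uni_m,\ch_m\rangle$, and an iterator by
\[
\la xfa\vec z.\ \big\langle(X[m]fa\vec z)_1,\
(X[m]fa\vec z)_2\vee\big((\Pump\,i.(X[i]fa\vec z)_2)+\tick+x_2\big)\big\rangle ,
\]
where $X$ is the nonterminal $X_A$ at the translated type.

\begin{lem}\label{l-chain}
Let $P$ be proper.
\begin{enumerate}
\item In the weak reading, $\ch_m(\partial P)+\tick\le\ch_m(P)$ for $m\ge K_P$.
\item In the $(K,n)$-strong reading with $n\ge2K$, $(t,w)\in\ch_n(P)$ implies $\val_n(P)\ge2^t\max(w,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Both items are proved by induction on the tree. Only a node $c=\It(x;(c_i))$ needs comment.

For item 1, $\ch_m(\partial c)$ is the join of $\bigvee_{i<m}\ch_m(\partial c_i)$, of a jump term, and of $\ch_m(x)$
if $c$ is productive. The induction hypothesis handles the first part. It also handles the second, because
$\Pump(S_k)_k+\tick\le\Pump(S_k+\tick)_k$. If $c$ is productive, (\ref{e-prod}) shows that the $\Pump$ in $\ch_m(c)$
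contains $(0,0)$. Hence $\tick+\ch_m(x)\le\ch_m(c)$.

For item 2, a vector coming from a child $c_i$ with $i<n$ is covered by the induction hypothesis. Otherwise
$(t,w)\le(t'+1+t'',w'')$, where $(t',0)$ belongs to the $\Pump$ and $(t'',w'')\in\ch_n(x)$. Let
$k=n\cdot\val_n(x)$, so that $k\ge n$. Then $(t',\lfloor k/K\rfloor)\in\ch_n(c_i)$ for some $i<k$, and
\[
\val_n(c)\ \ge\ 2^{t'}\lfloor k/K\rfloor\ \ge\ 2^{t'+1}\val_n(x)\ \ge\ 2^{t'+1+t''}\max(w'',1).
\]
\end{proof}

We can now solve Problem~\ref{p-two}.

\begin{theo}\label{t-char}
Let $P$ be a proper size term. Then $\val_n(P)$ is polynomial if and only if $P$ has a finite depth $d$ and
$\uni_m(\partial^jP)$ is polynomial for every $j<d$. Otherwise $\val_n(P)$ is exponential. One can decide which case
holds, and compute $d$ in the polynomial case.
\end{theo}

\begin{proof}
Apply Proposition~\ref{p-tick} to $\ch_m(P)$. If it returns a constant $K$, then
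$\val_n(P)\ge2^{\lfloor n/K\rfloor}$ for $n\ge2K$, by Lemma~\ref{l-chain}(2).

Otherwise the ticks of $\ch_m(P)$ are bounded. If $\partial^jP$ is not void, then $\ch_m(\partial^jP)\ne\bot$ for large
$m$, and Lemma~\ref{l-chain}(1) gives $(j,0)\in\ch_m(P)$ for large $m$. So the depth $d$ is finite, and we find it by
computing derivatives. Apply Proposition~\ref{p-uni} to $(\partial^jP)^\bullet(m,k)$ for each $j<d$. If some
$\uni_m(\partial^jP)$ is exponential, so is $\val_n(P)$, since Lemma~\ref{l-der}(1) gives, for large $n$,
\[
\val_n(P)\ge\val_n(\partial^jP)\ge\uni_n(\partial^jP).
\]

It remains to show that finite depth and polynomial levels imply a polynomial bound. This will also show that they
exclude the first case of the proof. By Lemma~\ref{l-der}(3) and Proposition~\ref{p-uni}, there are monotone
polynomials $p_j$ with $\sup_k(\partial^jP)^\bullet(m,k)\le p_j(m)$. By Lemma~\ref{l-der}(2),
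\[
\val_n(\partial^jP)\ \le\ p_j\big(n\cdot\max(1,\val_n(\partial^{j+1}P))\big).
\]
Since $\val_n(\partial^dP)=\bot$, downward induction on $j$ shows that $\val_n(P)$ is polynomial.
\end{proof}

Together with Lemma~\ref{l-cps}, this gives the main result.

\begin{theo}\label{t-main}
For every program $M$ of $\Tw$, each of the functions $\tm_M$ and $\sz_M$ is either polynomial or exponential. There is
an algorithm which, given $M$, decides which case holds for each.
\end{theo}

No algorithm for this problem is elementary. By Statman's theorem \cite{Sta79}, deciding the value of a closed simply
typed Church boolean $B$ is not elementary, and the program $\iter(B\,n\,0,\ \la x.\,x+x,\ n)$ is exponential exactly
when $B$ is true.

\section{An example of analysis}

In the size term $\It\,1\,(\la x.\,\It\,x\,(\la y.\,1+1)\,1)\,1$ the results of loops serve as bounds to an unlimited
depth of nesting. However, no node is productive. The term has depth $1$ and is accepted.

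Now let
\[
F=\la gx.\ \It\,x\,(\la hz.\,h(z+1))\,g\,1,\qquad a_j=F^j(\la x.x),\qquad P=\It\,1\,F\,a_0\,1 .
\]
The tree of $a_{j+1}x$ is $\It(x;(a_j\,\underline{i+1})_i)$, where $\underline{k}$ is a sum of $k$ ones. So each loop
hands the number it builds to the next one. For $j\ge1$ we have $\uni_m(a_jx)=m$, whatever $x$ is. Hence $\uni_m(P)$ is
linear, and $a_jx$ is productive only for $j=1$. Neither the uniform evaluation nor a count of productive nodes along
branches reveals a problem.

The chain semantics does. If $\ch_m(a_j\,\underline{k})$ contains $(j,k)$ for all $k$, then the $\Pump$ at $a_{j+1}x$
contains $(j,0)$, and $\ch_m(a_{j+1}\,\underline{k})$ contains $(j+1,k)$. So the ticks of $\ch_m(P)$ are unbounded and $P$
is refused. Indeed $\val_n(P)=n^{n-1}$.

The language has no successor. Consequently the abstraction of word programs loses exact lengths, and algorithms whose
analysis depends on them, such as insertion sort, still call for other methods \cite{Hof03}.

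\appendix
\begin{center}APPENDIX\end{center}
\section{Proofs}

\noindent\emph{Proof of Lemma~\ref{l-cps}.}
If we raise all nonzero inputs to $n$, any run can be repeated with larger numbers, the same ones being zero. So only inputs
in $\{0,n\}$ matter, and then all numbers are multiples of $n$. Translate a type into a list of simple types:
\[
\Nat^*=(o\to o\to o),\,o\qquad(T\times U)^*=T^*,U^*\qquad(T\to U)^*=T^*\to(U^*\to o)\to o .
\]
With the Church booleans $\mathsf{tt},\mathsf{ff}$, represent $kn>0$ by $(\mathsf{tt},k)$ and $0$ by $(\mathsf{ff},1)$. A term
$M$ of type $T$ becomes $\overline M:(T^*\to o)\to o$, by the usual call-by-value continuation-passing translation. Once its
strict arguments are evaluated, an operator proceeds as follows with continuation $\kappa$:
\[
\begin{array}{ll}
(b,x)+(b',x')&b\,(b'\,(\kappa\,\mathsf{tt}\,(x+x'))\,(\kappa\,b\,x))\,(\kappa\,b'x')\\
(b,x)\cdot(b',x')&b\,(b'\,(\kappa\,\mathsf{tt}\,(\It\,x\,(\la z.z+x')\,x'))\,(\kappa\,b'x'))\,(\kappa\,b\,x)\\
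\mathsf{ifz}((b,x),M_1,M_2)&b\,(\overline{M_2}\kappa)\,(\overline{M_1}\kappa)\\
M_1\oplus M_2&\overline{M_1}\kappa\vee\overline{M_2}\kappa\\
\iter((b,x),f,\vec a)&b\,(\It\,x\,\Phi\,\kappa\,\vec a\vee\It\,x\,\Phi\,(\Phi\kappa)\,\vec a)\,(\kappa\,\vec a)
\end{array}
\]
where $\Phi=\la\kappa\vec v.\,f\,\vec v\,\kappa$. To count steps, put $1+{}$ in front of each of these, of each projection and
of each function body, and let $\delta=1$. To measure the result, add nothing and let $\delta=0$. Read the iterators as in
$\val_n$. Inspection of the rules gives
\[
\overline M\kappa=\delta+\bigvee_{M\longrightarrow M'}\overline{M'}\kappa
\]
for every closed $M$ that is not a value. Runs terminate, as in system T, and branch finitely. We obtain $P$ and $P'$ by taking
the join over the inputs in $\{0,n\}$, with $\kappa=\la bx.1$ and $\kappa=\la bx.x$ respectively. Neither contains $\bot$.\QED

\medskip
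\noindent\emph{Proof of Lemma~\ref{l-path}.}
All the arguments are inductions on $e$. First suppose $e^\Gamma_q\ne\bot$, and fix a coordinate $j$. If $q_j\ne*$, then no exit
of $\Gamma$ is starred at $j$, and the vectors of $e^\Gamma_q$ vanish at $j$. If $q_j=*$, at most one exit is starred at $j$. At
$\Pump$ this uses the absence of heavy exits. Hence $|\Gamma|\le2$, and narrowness is no restriction.

For item 1 we prove the following. Let $\rho$ assign values to the free variables, with $\Theta(x)\subseteq\rho(x)$. For each exit
$\gamma=(x,q')$ of $\Gamma$, let $u_\gamma$ vanish outside the starred coordinates of $q'$ and satisfy
$u_\gamma+\bar q'\in\rho(x)$. Then
\[
u\in e^\Gamma_q\quad\mbox{implies}\quad u+\textstyle\sum_\gamma u_\gamma+\bar q\in e(\rho).
\]
Leaf rules preserve $\bar q$, and a split with gain $\mathord{\downarrow}g$ has $\bar q+g=\bar q_1+\bar q_2$. At a $\mathsf{let}$,
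the tests show that $\theta\subseteq e'(\rho)$, and the runs on $e'$ supply the vectors for the exits through $x$. At $\Pump$, the
sum $\sum u_\gamma$ has weight $0$. Each vector $(t,w)$ required of $(e_k)^\Gamma_{(q_1,*)}$ gives
$(t,w)+\sum u_\gamma+\bar q\in e_k(\rho)$, and this suffices in either reading.

For item 2, assume that each $\rho(x)$ has bounded weight; then so does $e(\rho)$. Put $\Theta(x)=\rho(x)\cap\{0,1\}^2$. Let
$v\in e(\rho)$ with $v\ge\bar q$. We find $\Gamma$, a vector $u\in e^\Gamma_q$, and for each exit $\gamma=(x,q')$ a vector
$v_\gamma\in\rho(x)$ with $v_\gamma\ge\bar q'$, such that
\[
v_j\le2^{u_j}\cdot v_{\gamma,j}\qquad\mbox{for each starred coordinate $j$ of $q$.}
\]
Here $\gamma$ is the exit starred at $j$, and the last factor is omitted if there is none.

At a constant we stop. At a variable we stop if $q$ is a test, and otherwise exit with $v_\gamma=v$. At a join we choose the side
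containing $v$. At a sum, write $v=v'+v''$. Send a $1$ to a side where that coordinate is positive. Send a star to the side where
that coordinate is larger, and take the gain if the other side is positive. At a $\mathsf{let}$, choose $\theta$ exactly, and apply
the induction hypothesis to $e'$ for each test in $\theta$ and each exit through $x$.

At $\Pump$ we have $v=(t,0)$, so $q=(q_1,0)$. For each $w\ge1$ choose $k$ with $(t,w)\in e_k(\rho)$, and apply the induction
hypothesis in state $(q_1,*)$. The weights in $\rho$ are bounded, so the resulting $u_2$ tends to infinity with $w$. There may be a
heavy exit $(x,(a,*))$. If $a=*$, replace it by $(x,(*,1))$. Otherwise delete it, which is allowed since $(a,1)\in\Theta(x)$. This
changes only one leaf rule, which lies under no inner $\Pump$, and it does not decrease the value. Now cap $u_1$ at $t$ and
$v_\gamma$ at $(t,1)$. Finitely many possibilities remain for $(\Gamma,u_1,v_\gamma)$, so one of them occurs for infinitely many $w$.
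For it, $(u_1,0)$ belongs to $\Pump((e_k)^\Gamma_{(q_1,*)})_k$, as required.

The statement about tests is the special case where $q$ has no star.\QED

\medskip
\noindent\emph{Proof of Proposition~\ref{p-low}.}

\textbf{Types.} For each type $A$ we define a finite set $R(A)$ of \emph{refinements} $\tau$, each with a target type $|\tau|$.
\begin{itemize}
\item $R(o)=Q$ and $|q|=o$.
\item $R(o\to B)$ consists of the triples $(\theta,S,\tau)$, where $\theta$ is a set of tests, $S$ is a multiset of at most two
non-test states, and $\tau\in R(B)$. The target type is $|\tau|$.
\item For $A\ne o$, $R(A\to B)$ consists of the pairs $(L,\tau)$, where $\tau\in R(B)$ and $L$ is a list $\sigma_1,\dots,\sigma_l$ in
$R(A)$ with $l\le b(A)$. Each entry is labelled heavy or light. The target type is
$|\sigma_1|\to\dots\to|\sigma_l|\to(|\sigma|)_{\sigma\in R(A)}\to|\tau|$.
\end{itemize}
Here $b(A)=2+\sum_{\sigma\in R(A)}n_\sigma$, where $n_\sigma$ is the number of elements of type $|\sigma|$ in the full type hierarchy
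over a two-element set. By induction, $|\tau|$ has order at most $\max(0,\mathrm{ord}\,A-1)$ for $\tau\in R(A)$.

\textbf{Terms.} A variable $F$ of type $A\ne o$ gives target variables $F_\sigma$, for the uses of $F$ through which no token leaves.
The other uses are listed individually. So $\Gamma$ may now also contain \emph{calls} $(y,F,\sigma)$, labelled heavy or light, where
$y$ is a fresh target variable. We say that $\Gamma$ is heavy if one of its elements is.

We define $M^\Gamma_\tau$, of type $|\tau|$. It is $\bot$ unless every source variable mentioned in $\Gamma$ is free in $M$. Joins range
only over choices that respect this condition for the immediate subterms. Constants, base variables, $+$, $\vee$ and $\Pump$ are
translated by the clauses of the automaton. For nonterminals, $X[i]^\es_\tau=X_\tau[i]$, and $X_\tau$ has rule $(G_X)^\es_\tau$. Next,
$F^\es_\tau=F_\tau$, $F^{[(y,F,\tau)]}_\tau=y$, and $F^\Gamma_\tau=\bot$ in the other cases. For arguments not of type $o$,
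\begin{eqnarray*}
(\la F.M)^\Gamma_{(L,\tau)}&=&\la y_1\dots y_l\,(F_\sigma)_\sigma.\ M^{\Gamma+[(y_j,F,\sigma_j)]_j}_\tau,\\
(MN)^\Gamma_\tau&=&\bigvee M^{\Gamma_0}_{(L,\tau)}\,N^{\Gamma_1}_{\sigma_1}\cdots N^{\Gamma_l}_{\sigma_l}\,(N^\es_\sigma)_\sigma .
\end{eqnarray*}
The calls take their labels from $L$. The join is over $L$ and $\Gamma=\Gamma_0+\dots+\Gamma_l$, where for $j\ge1$ the multiset
$\Gamma_j$ is nonempty, and is heavy exactly when the $j$th entry of $L$ is. For arguments of type $o$,
\begin{eqnarray*}
(\la x.M)^\Gamma_{(\theta,S,\tau)}&=&M^{\Gamma+x:S}_\tau\qquad\mbox{with }\Theta(x)=\theta,\\
(MN)^\Gamma_\tau&=&\bigvee\Big(M^{\Gamma_0}_{(\theta,S,\tau)}+\sum_{z\in\theta}N^\es_z+g+\sum_jN^{\Gamma_j}_{q_j}\Big),
\end{eqnarray*}
with the same range as in the clause for $\mathsf{let}$. We put $M_q=M^\es_q$. A closed subterm $N$ enters the translation only through
the family $(N^\es_\sigma)_\sigma$, just as a nonterminal does. This gives compositionality.

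\textbf{The upper bound.} We show $M^\Gamma_q\le\nf(M)^\Gamma_q$, for $M$ of type $o$ with free variables of type $o$, by induction on
the process defining $\nf(M)$. The terms $(\la F.M)N\vec Q$ and $(\la F.M\vec Q)N$ have translations of equal value, whatever the type
of $F$. Indeed joins and additions are pointwise, and exits or calls on $F$ cannot be given to $\vec Q$. So a base redex is translated by
the clause for $\mathsf{let}$. Unfolding a nonterminal does not change the value of the translation, and the operators are immediate.

For the other redexes, let $N$ have only free variables of type $o$. Let $\Gamma_1,\dots,\Gamma_l$ be nonempty multisets of exits on
these variables, with $l$ arbitrary, and label the $j$th call heavy exactly when $\Gamma_j$ is heavy. Then
\begin{equation}\label{e-sub}
M^{\Gamma_0+[(y_j,F,\sigma_j)]_j}_\tau\,[N^{\Gamma_j}_{\sigma_j}/y_j]_j\,[N^\es_\sigma/F_\sigma]_\sigma\ \le\
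(M[N/F])^{\Gamma_0+\dots+\Gamma_l}_\tau .
\end{equation}
This is proved by induction on $M$. A summand on the left distributes the calls among the subterms. Distributing the $\Gamma_j$ in the
same way gives a summand on the right, because nonemptiness and heaviness are preserved. We conclude by monotonicity, which holds in
either reading. By (\ref{e-sub}), the translation of a redex is at most that of its reduct.

\textbf{The lower bound.} A \emph{choice} for $M^\Gamma_\tau$ is a term obtained by keeping one summand of each join in the clauses
above, except inside the arguments $(N^\es_\sigma)_\sigma$, which are kept whole. An empty join offers no choice. There are finitely many
choices, and each is at most $M^\Gamma_\tau$. We show, by the same induction, that $\nar{\nf(M)}^\Gamma_q$ is at most the join of the
choices for $M^\Gamma_q$.

For $+$, $\vee$ and $\mathsf{let}$ this follows from distributivity. For $\Pump\,i.B$, the choices for $B[k/i]$ are the instances of the
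finitely many choices for $B$, and weak $\Pump$ commutes with finite joins. For a nonterminal, a choice for $G_X[k]$ is at most
$X_\tau[k+1]$.

There remains a redex $(\la F.M)N$ with $F$ of type $A\ne o$. As above, further arguments can be absorbed into $M$. Let $e$ be its
first-order form, and assume that $(e,\Gamma,q)$ is narrow. Let $T$ be a choice for $(M[N/F])^\Gamma_q$ whose value is not $\bot$.

Consider the copies of $N$ in $T$ that receive a nonempty multiset of exits. Let $\Gamma_1,\dots,\Gamma_l$ be these multisets, and let
$T_1,\dots,T_l$ be the corresponding choices, at refinements $\sigma_1,\dots,\sigma_l$. The $T_j$ are closed, and
$\Gamma=\Gamma_0+\dots+\Gamma_l$ for some $\Gamma_0$. Replace these copies by calls $y_j$, and all other copies by the variables
$F_\sigma$. We get a choice $T_0$ for $M^{\Gamma_0+[(y_j,F,\sigma_j)]_j}_q$ such that
\[
T\ \le\ T_0[T_j/y_j]_j[N^\es_\sigma/F_\sigma]_\sigma .
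\]
This is checked by induction on $M$. Inside an argument that is kept whole, no exit on a free variable of $N$ is available. So there every
copy of $N$ is translated as some $N^\es_\sigma$, and translation commutes with the substitution.

If $l\le b(A)$, the right-hand side is the value of a choice for the redex, and we are done. This is the case when $|\Gamma|\le2$.
Otherwise the automaton is $\AL_h$, the terms are plain, and nothing is heavy. Suppose $l>b(A)$. Interpret the target terms over
$\{0,1\}$, with $\bot$ as $0$, the other constants as $1$, $\vee$ as disjunction and $+$ as conjunction. By a logical relation, a closed
base term gets $1$ exactly when its value is not $\bot$. By the definition of $b(A)$, two of the $T_j$, say $T_1$ and $T_2$, have the same
refinement and the same interpretation. So substituting $T_1$ for $y_2$ as well as for $y_1$ still gives a value other than $\bot$. By
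(\ref{e-sub}) and the upper bound, $e^{\Gamma'}_q\ne\bot$ for $\Gamma'=\Gamma-\Gamma_2+\Gamma_1$. This multiset repeats an exit of
$\Gamma$, which contradicts narrowness.\QED

\medskip
\noindent\emph{Proof of Lemma~\ref{l-cfg}.}
Write the rules as joins of sums. Discard empty nonterminals, and the sums that contain one of them or $\bot$. The set $Y[k]$ is generated
by the totals of the derivation trees of height at most $k$. Item 1 is the emptiness test for grammars.

Say that $Z$ \emph{pumps} $j$ if it derives a context with a single hole $Z$ whose total is positive at $j$. A tree in which no nonterminal
pumps $j$ can be shortened to a height at most the number of nonterminals, without changing its total at $j$. So either $\min_{j\in J}u_j$
has a computable bound, or some tree for $Y$ contains, for each $j\in J$, a nonterminal that pumps $j$. The latter condition is decidable.
When it holds, inserting $i$ copies of each context gives totals at least $i$ at height $O(i)$. This proves item 2.

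For item 3, consider the nonterminals that are reachable from $Y$ and derive a positive weight. If one of them derives a form containing
itself twice, iterating this derivation gives exponential weight. Otherwise, in any derivation tree, a node labelled by one of them has at
most one child in its own strongly connected component. Induction on the components then gives a polynomial bound.\QED

\medskip
\noindent\emph{Proof of Lemma~\ref{l-mark}.}
Take $r$ at least the order of every type occurring in $P$, and let $K$ be the constant from the proof of Lemma~\ref{l-unb} for this $r$.
Let $N$ be a closed size term of one of these types $A$. Replace its iterators by $\la x.X_B[K]$ and lower $r$ times with $\AP$. We get a
finite family of base terms. The \emph{class} $[N]$ records which members of the family have value $\bot$. Classes of type $A$ range over a
finite set $C_A$.

By compositionality, each member of the family of $M[\vec N/\vec x]$ is a join of sums of constants, atoms and members of the families of
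$\vec N$. So its class is a computable function $[M]_\rho$ of the classes $\rho$ of $\vec N$. In particular there is an application
$d\cdot d'$ on classes. Likewise, the criterion in the proof of Lemma~\ref{l-unb} shows that the classes of $f,a,\vec z$ determine,
computably, whether $\It\,x\,f\,a\,\vec z$ is productive.

Put $o^\bullet=o$, and let $(A\to B)^\bullet$ be the type of $C_A$-indexed tuples of elements of $A^\bullet\to B^\bullet$. For an assignment
$\rho$ of classes to the free variables, define
\[
x^\rho=x,\qquad(\la x.M)^\rho=\langle\la x.M^{\rho,x\mapsto d}\rangle_d,\qquad(MN)^\rho=(M^\rho)_{[N]_\rho}\,N^\rho .
\]
The translation commutes with $\bot$, $1$, $+$ and $\vee$. An iterator becomes a nested tuple. Its component for the classes
$d_x,d_f,d_a,\vec d$ sends $x,f,a,\vec z$ to
\[
\big(\It\ x\ \Psi\ \langle\la y.y\rangle_d\big)_{d_a}\,a,\qquad\mbox{where }
\Psi=\la g.\langle\la y.\,g_{d_f\cdot d}\,(f_d\,y)\rangle_d ,
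\]
applied to $\vec z$ in the components $\vec d$. This occurrence of $\It$ is marked exactly when the classes say that the node is productive.

Write $N^\bullet$ for the translation of a closed term $N$. We have $(M[N/x])^\rho=M^{\rho,x\mapsto[N]}[N^\bullet/x]$, so the translation
simulates head reduction. By induction on $i$, the term $(\Psi^i\langle\la y.y\rangle_d)_{[a]}\,a^\bullet$ is convertible to $(f^ia)^\bullet$
when $\Psi$ is built from $f^\bullet$ and $[f]$. Induction on the tree now shows that $P^\bullet$ denotes the tree of $P$, with the required
marks.\QED

\end{document}
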